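# A short proof of the symbolic bounds for parity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Dvořák, Henzinger and Loitzenbauer proved that parity games with $n$ vertices and $c$ priorities can be solved with roughly $\min\{n^{c/3+1},n^{O(\sqrt n)}\}$ symbolic operations and $O(n)$ stored sets. We derive their precise bounds from a four-line recursion, together with a classical loop for $c\le3$. The recursion is proved correct by one short induction, which cuts the graph of a winning strategy at its median strongly connected component. The proof uses no progress measures, attractors, subgames or universal trees.

## 1. The theorem and its known proofs

A *parity game* is a directed graph on a set $V=V_0\sqcup V_1$ of $n$ vertices. Every vertex has a successor and a priority in $\{0,\dots,c-1\}$. Player $z\in\{0,1\}$ chooses the next vertex at vertices of $V_z$. She wins an infinite play if the largest priority seen infinitely often has parity $z$. Let $W_z$ be the set of vertices from which she has a winning strategy, and let $P_i$ be the set of vertices of priority $i$. As in [1], we assume that $P_i\ne\emptyset$ for $0<i<c$, so $c\le n+1$. The case $c=1$ is trivial, so let $c\ge2$.

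A *set-based symbolic algorithm* is given $n$, $c$ and the sets $V_z$ and $P_i$. It accesses the game through the *basic operations* $\cup,\cap,\setminus,\subseteq,=$ and the *one-step operations*

$$\mathrm{Pre}(X)=\{v: v\text{ has a successor in }X\},\qquad \mathrm{CPre}_z(X)=\mathrm{Pre}(X)\setminus\bigl(V_{1-z}\cap \mathrm{Pre}(V\setminus X)\bigr).$$

Thus $\mathrm{CPre}_z(X)$ is the set of vertices from which player $z$ can force the next vertex to lie in $X$. Space is the number of stored sets.

Put $h=\lfloor c/2\rfloor$ and

$$\gamma(c)=\frac c3+\frac12-\begin{cases}4/(c^2-1)&c\text{ odd},\\ 1/(3c)+4/c^2&c\text{ even}.\end{cases}$$

The two main theorems of [1] give the following bounds.

**Theorem 1** ([1]). *The winning sets can be computed by set-based symbolic algorithms that store $O(n)$ sets and use*

**(a)** *$O(cn(n/h)^h)$ one-step operations and $O(cn^2(n/h)^h)$ basic operations;*

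**(b)** *$\min\{O(n(\kappa n/c)^{\gamma(c)}),\ n^{O(\sqrt n)}\}$ one-step operations, for a constant $\kappa$.*

For $c\ge 3$, the analysis of (b) in [1] also bounds the basic operations, with an extra factor $n$.

### Previous proofs

The proof in [1] simulates Jurdziński's progress measures [2] by sets, establishes three invariants, and compresses the sets with a coordinate encoding. It then inserts this procedure into Schewe's big-step algorithm [3] and carries out two separate analyses of the resulting recurrence.

The quasi-polynomial algorithm of Calude et al. [4] led to three other routes.

* Chatterjee, Dvořák, Henzinger and Svozil [5] obtain $n^{O(\log c)}$ operations and $O(c\log n)$ sets. They use a quasi-polynomial progress measure as a black box and build a symbolic data structure for it.
* Parys [6] and Lehtinen, Parys, Schewe and Wojtczak [7] add halving size parameters to Zielonka's recursion. The proof in [7] is the simplest earlier quasi-polynomial proof that I know. It uses three lemmas on dominions, attractors and subgames, followed by a three-part induction. Jurdziński, Morvan and Thejaswini [8] generalise the algorithm and implement it with $O(\log c)$ sets. An attractor can cost $n$ one-step operations, so for fixed $c$ these analyses give $n^3\,\mathrm{polylog}\,n$. That misses Theorem 1(b) for $c=3,4,5$, where the targets are $n^2$, $n^{5/2}$ and $n^3$.
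* Arnold, Niwiński and Parys [9], and Hausmann and Schröder [10], evaluate general nested fixed points with quasi-polynomially many queries, using universal trees or graphs.

The recent polynomial-time algorithms (see [11]) are explicit, and the bounds stated there have degree at least 40. It has also been observed [12] that with $O(n)$ sets one can query every singleton, recover the graph, and leave the work to uncounted ordinary computation. Theorem 2 below does not use this shortcut and counts every operation.

### What is new

**Theorem 2.** *Count one-step operations, basic operations and operations on counters alike. The winning sets can be computed*

1. *with $O\bigl(\min\{7^c n^{5/2},\ (2n)^{2\log_2(2c+2)}\}\bigr)$ operations and $O(c)$ sets, for every $c$;*
2. *with $O(n^2)$ operations and $O(n)$ sets, for $c\le3$.*

For $c\ge3$ this gives Theorem 1 with $\kappa=3$ and without the extra factor $n$ for basic operations. For $c\ge4$, a single algorithm meets all the bounds with only $O(c)$ sets. The case $c=2$ is completed in Section 4.

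The contribution is the proof, chiefly Lemma 3, and the observation that it suffices for the precise bounds of [1]. The proof in [7] transports dominions and their strategies through changing subgames. It then builds a dominion containing more than half of a given one from a union of small dominions, its attractor, and a further subdominion. Here the two strategies are fixed once and the game never changes. The halving step consists of taking the middle of a topological order.

The ingredients have known sources. The three-call pattern is from [6, 7]. Replacing subgames by two bounding sets, and attractors by single steps, is close to the symmetric algorithm of [9]. Decomposing a strategy graph is a standard idea [2], and splitting at a median underlies the succinct trees of [13]. I do not claim these ideas or the quasi-polynomial bound as new. Part 2 of Theorem 2 is the reuse of approximants from [14], which is reproved here.

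We cite only two textbook facts: positional determinacy and, for $c\le3$, the fixed-point formula for the winning set. Both are stated where they are used.

## 2. The recursion and its correctness

In the procedure below, $z=d\bmod 2$ is the player for whom priority $d-1$ is bad. The set $A$ is provisionally awarded to $z$, and $B$ to her opponent. The integers $a$ and $b$ are the two players' size budgets.

> **Solve**$(d,A,B,a,b)$: if $d=0$ or $a=0$, return $A$. Otherwise:
>
> 1. $A\leftarrow \mathrm{Solve}(d,\ A,\ B,\ a-1,\ b)$
> 2. $X\leftarrow V\setminus \mathrm{Solve}(d-1,\ B\cup(P_{d-1}\setminus A),\ A,\ b,\ a)$
> 3. $A\leftarrow A\cup(\mathrm{CPre}_z(X)\setminus B)$
> 4. return $\mathrm{Solve}(d,\ A,\ B,\ a-1,\ b)$

Line 2 concedes the undecided vertices of priority $d-1$ to the opponent and exchanges the roles of the players.

A call is *valid* if $A$ and $B$ are disjoint and together contain all vertices of priority at least $d$. During a valid call, $A$ only grows and stays disjoint from $B$. This is clear for line 3 and follows by induction on $a$ for lines 1 and 4. Hence all three recursive calls are valid. The same observation, applied to the call in line 2, shows that after that line

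$$A\subseteq X\subseteq V\setminus B. \tag{1}$$

*Positional determinacy* [15] states that $W_0$ and $W_1$ partition $V$, and that each player $z$ has one positional strategy that wins from all of $W_z$. Fix two such strategies; they are used only in the analysis. Form a graph $H$ by keeping only the strategy edge at each vertex won by its owner, and all outgoing edges at the other vertices. Write $N(D)$ for the set of successors in $H$ of the vertices in $D$. The following properties hold for each player $z$, directly from the definitions.

* **(H1)** $N(W_z)\subseteq W_z$, and the largest priority on any cycle of $H$ in $W_z$ has parity $z$.
* **(H2)** Let $D\subseteq W_z$. If $N(D)\subseteq X$, then $D\subseteq\mathrm{CPre}_z(X)$. If $N(D)\cap X=\emptyset$, then $D\cap\mathrm{CPre}_{1-z}(X)=\emptyset$.

**Lemma 3.** *Suppose a valid call $\mathrm{Solve}(d,A,B,a,b)$ returns $R$, and let $z=d\bmod2$.*

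**(i)** *If $D\subseteq W_z\setminus B$, $\ N(D)\subseteq D\cup A$ and $|D|<2^a$, then $D\subseteq R$.*

**(ii)** *If $D\subseteq W_{1-z}\setminus A$, $\ N(D)\subseteq D\cup B$ and $|D|<2^b$, then $D\cap R=\emptyset$.*

*Proof.* We use induction on $d+a+b$. If $d=0$ or $a=0$, then $R=A$, so (ii) holds. So does (i), because $d=0$ forces $V\setminus B=A$, and $a=0$ forces $D=\emptyset$. Now let $d,a>0$. Below, $A$ denotes the current value of that variable.

(ii) By the induction hypothesis (ii), $D$ is still disjoint from $A$ after line 1. By hypothesis (i), the call in line 2 returns a superset of $D$. Together with (1), this shows that $X$ is disjoint from $D\cup B$, and hence from $N(D)$. By (H2), line 3 adds no vertex of $D$ to $A$. Hypothesis (ii) for line 4 now gives $D\cap R=\emptyset$.

(i) Replace $D$ by $D\setminus A$, which preserves the assumptions. All priorities in $D$ are now below $d$, and we may assume $D\neq\emptyset$.

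List the strongly connected components of $H[D]$ so that every edge between different components leads to an earlier one. List the vertices of $D$ component by component, and let $M$ be the component of the vertex in position $\lceil |D|/2\rceil$. Let $L$ be the union of the earlier components and $U$ the union of the later ones. Then $|L|,|U|\le|D|/2<2^{a-1}$, and

$$N(L)\subseteq L\cup A,\qquad N(M)\subseteq M\cup L\cup A,\qquad N(U)\subseteq U\cup M\cup L\cup A.$$

By hypothesis (i), line 1 puts $L$ into $A$. After that, $N(M)\subseteq M\cup A$. We claim that $N(M)\subseteq X$.

* If $M$ has no vertex of priority $d-1$, then hypothesis (ii) applies to $M$ and the call in line 2. It gives $M\subseteq X$, and the claim follows from (1).
* If $M$ has a vertex of priority $d-1$, then by (H1) that vertex lies on no cycle of $H[D]$. So $M$ is a single vertex without a loop, and $N(M)\subseteq A\subseteq X$.

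By (H2), line 3 puts $M$ into $A$. Now $N(U)\subseteq U\cup A$, so hypothesis (i) for line 4 gives $U\subseteq R$. Since $L\cup M\subseteq A\subseteq R$, we have $D\subseteq R$. ∎

Let $k=\lfloor\log_2n\rfloor+1$, so that $n<2^k\le2n$, and let $z=c\bmod2$. By (H1) we may take $D=W_z$ in (i) and $D=W_{1-z}$ in (ii). Therefore

$$\mathrm{Solve}(c,\emptyset,\emptyset,k,k)=W_z,$$

and $W_{1-z}$ is its complement.

## 3. The cost

**Space.** The calls in lines 1 and 4 can share $B$ and update $A$ in place, and $X$ is discarded after line 3. Only the call in line 2 needs a new pair of sets, and it decreases $d$. So $O(c)$ sets suffice. The only other storage is a stack of $O(c+\log n)$ counters.

**Operations.** Each call performs $O(1)$ operations of its own and has zero or three children. The total is therefore $O(\ell)$, where $\ell=\ell(c,k,k)$ is the number of leaves of the recursion tree. We have $\ell(d,a,b)=1$ if $d=0$ or $a=0$, and otherwise

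$$\ell(d,a,b)=2\,\ell(d,a-1,b)+\ell(d-1,b,a).$$

If $x,y\ge1$ and $2/x+1/y\le1$, induction gives $\ell(d,a,b)\le x^{a+b}y^d$. The pair $(x,y)=(2^{5/4},7)$ qualifies, because $(7/6)^4<2$. So does $(2c+2,\ 1+1/c)$. These two choices give

$$\ell\le 7^c(2n)^{5/2}\qquad\text{and}\qquad \ell\le e\,(2n)^{2\log_2(2c+2)}. \tag{2}$$

This proves part 1 of Theorem 2.

**Proof of Theorem 1 for $c\ge4$.** Since $c\le n+1$, the second bound in (2) is $n^{O(\log n)}$, which is within $n^{O(\sqrt n)}$.

Put $r=n/h$ and $g=c/3+1/6$. From $4\le c\le n+1$ we get

$$g\le h,\qquad g\le\gamma(c),\qquad 3/2\le r\le 3n/c.$$

So both remaining bounds follow once we show that $\ell=O(nr^g)$, with an absolute constant.

If $r\ge14^3$, then, using $r\ge n/c$ and $c^{3/2}\le2^c$,

$$r^g=r^{3/2}\,r^{(c-4)/3}\ge(n/c)^{3/2}\,14^{c-4}\ge14^{-4}\,7^c\,n^{3/2},$$

and the first bound in (2) suffices.

If $r<14^3$, then $c>n/14^3$. Hence $r^g\ge(3/2)^{c/3}=2^{\Omega(n)}$, which dominates the second bound in (2). ∎

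## 4. At most three priorities

Let $c\le3$, with $P_2=\emptyset$ if $c=2$. Define the monotone map

$$F(X,Y,Z)=(P_2\cap\mathrm{CPre}_1(X))\cup(P_1\cap\mathrm{CPre}_1(Y))\cup(P_0\cap\mathrm{CPre}_1(Z)).$$

The standard formula for the winning set [15, 16] is $W_1=\mu X.\,\nu Y.\,\mu Z.\,F(X,Y,Z)$, where $\mu$ and $\nu$ denote least and greatest fixed points. Following [14], we evaluate it without resetting the innermost iterations.

> Set $Y_0\leftarrow V$ and $X,Y_1,\dots,Y_n\leftarrow\emptyset$. Perform $n$ passes of the following two steps, then return $X$.
>
> 1. For $i=1,\dots,n$: repeat $Y_i\leftarrow F(X,Y_{i-1},Y_i)$ until $Y_i$ is unchanged.
> 2. $X\leftarrow Y_n$.

No variable ever shrinks. Its first update replaces $\emptyset$, and each later update applies the same monotone map to arguments that, by induction on time, have not shrunk.

The inclusion $Y_i\subseteq\mu Z.F(X,Y_{i-1},Z)$ always holds: it holds initially, updates of $Y_i$ preserve it, and its right side only grows. A repeat loop stops at a fixed point, so it stops with equality in this inclusion. Fixed-point iterations on subsets of $V$ converge within $n$ steps. Hence step 1 ends with $Y_n=\nu Y.\mu Z.F(X,Y,Z)$, and after $n$ passes $X=W_1$.

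Each evaluation of $F$ either ends one of the $n^2$ repeat loops or enlarges one of the $n$ sets $Y_i$. So there are at most $2n^2$ evaluations, and $O(n)$ sets are stored. This proves part 2 of Theorem 2. Since $h=1$ and $\gamma(3)=1$, it also proves Theorem 1(a) for $c=2,3$ and Theorem 1(b) for $c=3$.

**Theorem 1(b) for $c=2$.** The analysis in [1] gives $O(n^2)$ operations in this case, which we have just matched. However, $\gamma(2)=0$, so the theorem as printed asks for $O(n)$ one-step operations. This also holds, by a variant of the observation in [12] that needs no singletons.

Run the algorithm above while maintaining a partition of $V$, initially $\{V\}$, with $\mathrm{Pre}(K)$ stored for each block $K$. When $\mathrm{Pre}(S)$ is needed, split every block $K$ that meets both $S$ and its complement into $K\cap S$ and $K\setminus S$, and apply $\mathrm{Pre}$ to the two parts. Then $\mathrm{Pre}(S)$ is the union of the stored sets $\mathrm{Pre}(K)$ over the blocks $K\subseteq S$.

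At most $n-1$ splits occur in the whole run. We therefore use at most $2n-1$ one-step operations, $O(n^3)$ basic operations and $O(n)$ sets. This completes the proof of Theorem 1. ∎
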